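# Symplectic cohomology of quasihomogeneous $cA_n$ singularities from one parallelogram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaloglou, Pasquotto and Zanardini computed the symplectic cohomology of the Milnor fibres of invertible $cA_n$ singularities, verified the Evans–Lekili conjecture for them, and classified their contact links. We give a short proof of all three results, from the same mirror symmetry input. The Fermat, chain and loop families obey a single formula, read off from the lattice points of a parallelogram. The ranks come from the lengths of the diagonals of a rectangle, and three numerical invariants of the contact link recover the weights of the singularity.

## 1. Results

Fix $\varepsilon,\delta\in\{0,1\}$ and positive integers $p,q$ with $p+\varepsilon\ge2$ and $q+\delta\ge2$. An *invertible $cA_n$ singularity* is the germ at $0\in\mathbb C^4$ defined by
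$$G=g(x,y)+z_1^2+z_2^2,\qquad g=x^\varepsilon y^\delta(x^p+y^q).$$
Let $F$ be its Milnor fibre. Symplectic cohomology $SH^*(F)$ has complex coefficients, with the unit in degree $0$. Put
$$s=\varepsilon+\delta,\qquad d=\gcd(p,q),\qquad D=pq+\varepsilon q+\delta p.$$
The curve $g=0$ has $d+s$ branches and multiplicity $n+1=\min(p,q)+s$. The polynomial $g$ has weighted degree $1$ for the *weights*
$$\alpha=q/D,\qquad \beta=p/D$$
of $x$ and $y$. These lie in $(0,\frac12]$, and their least common denominator is $h=D/d$. Write $\sigma=\alpha+\beta$.

We prove the main results of [APZ] in the following form.

**Theorem 1** ([APZ, Theorems A–C]). *For $j\ge0$, let $\rho\in\{0,\dots,p+q-1\}$ be the residue of $(j+1)p$ modulo $p+q$. Then*
$$\dim SH^{-2j}(F)=\dim SH^{1-2j}(F)=s-1+\begin{cases}d,&\rho=0,\\ \min(\rho,\,p,\,q,\,p+q-\rho),&\rho\ne0.\end{cases}$$

The chain, loop and Fermat formulas of [APZ] are obtained by putting $k=-j$ and, respectively,
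$$(\varepsilon,\delta,p,q)=(1,0,a-1,b),\qquad(1,1,c-1,d-1),\qquad(0,0,e,f),$$
where $a,\dots,f$ are their exponents. Two of their formulas define the residue using $\min(p,q)$ in place of $p$. This replaces $\rho$ by $\pm\rho$ modulo $p+q$, which does not change the answer.

**Theorem 2** ([APZ, Theorem D]). *The singularity has a small resolution with $\ell$ exceptional curves if and only if $SH^*(F)$ has rank $\ell$ in every negative degree. In that case $\dim SH^i(F)=n$ for all $i\le1$.*

As in [APZ], two polynomials are *deformation equivalent* if they are joined by a smooth family $G_t$ of polynomials with isolated singularities at $0$ whose links $G_t^{-1}(0)\cap\partial B$ and Milnor fibres $G_t^{-1}(\eta)\cap B$ form smooth isotopies. Here the ball $B$ and the small number $\eta>0$ are independent of $t$.

**Theorem 3** (containing [APZ, Theorem E]). *For two invertible $cA_n$ singularities the following are equivalent:*

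1. *their links are contactomorphic;*
2. *they have the same unordered pair of weights $\{\alpha,\beta\}$;*
3. *their polynomials are deformation equivalent, up to a holomorphic change of coordinates.*

*If these conditions hold, the Milnor numbers agree. If moreover the two polynomials are distinct, even after interchanging $x$ and $y$, then both singularities have small resolutions, with the same number of exceptional curves.*

### Previous work

Uebele [Ue] distinguished the links for $g=x^2+y^{2k}$. Lekili and Ueda computed $SH^*$ for simple singularities [LU1] and for the Fermat family [LU2]. Evans and Lekili [EL] conjectured the equivalence in Theorem 2 for all compound Du Val singularities. They treated the Fermat and loop examples that have small resolutions, and they introduced the action of $SH^1$ as a contact invariant. Recently Gathercole and Simeonov [GS] computed other examples using periodic Reeb flows.

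The only proof of Theorems 1–3 in full that I know is in [APZ, §§3–5]. It enumerates generators separately for the three families and counts them by cases. It then introduces six contact invariants and compares the families in seven propositions, split according to the second Betti number of the link.

### What is new

We replace that analysis by one formula. Call an integer $m\ge1$

- *interior* if neither $m\alpha$ nor $m\beta$ is an integer, and then put $j_m=\lfloor m\alpha\rfloor+\lfloor m\beta\rfloor$ and $c_m=1$;
- a *vertex* if both are integers, that is, if $h\mid m$, and then put $j_m=m\sigma-1$ and $c_m=d+s-1$.

**Theorem 4.** *There is a class $E\in SH^1(F)$ such that $SH^{\le1}(F)$ has the following basis of eigenvectors of $[E,\,\cdot\,]$. Each interior or vertex $m$ contributes $c_m$ vectors of degree $-2j_m$ and $c_m$ vectors of degree $1-2j_m$, all with eigenvalue $m-1$.*

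Theorems 1 and 2 follow from a single lattice count. For Theorem 3 we reconstruct the weights from the link, so no comparison of families is needed.

The change of variables in §4 is the mirror map of Kreuzer and Krawitz [Kre, Kra], although we use none of their theorems. We use no result proved in [APZ]. We do still use mirror symmetry: the results quoted in §2 are also the starting point of [APZ].

## 2. Quoted results

The Berglund–Hübsch transpose of $G$ is
$$W=w+x_3^2+x_4^2,\qquad w=x_1^{p+\varepsilon}x_2^{\varepsilon}+x_1^{\delta}x_2^{q+\delta}.$$
Its monomials have exponent vectors
$$v_1=(p+\varepsilon,\varepsilon),\qquad v_2=(\delta,q+\delta)\qquad\text{in }\mathbb Z^2\subset\mathbb Z^4,$$
and $v_3=(0,0,2,0)$, $v_4=(0,0,0,2)$. The fact that $g$ has weighted degree $1$ reads
$$\alpha v_1+\beta v_2=(1,1).\tag{1}$$
Write $t^b=t_1^{b_1}\cdots t_4^{b_4}$ and $\chi=t_0t_1\cdots t_4$, and let
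$$\Gamma=\{(t_0,\dots,t_4)\in(\mathbb C^*)^5:\ t^{v_i}=\chi\text{ for }i=1,\dots,4\}.$$
Let $HH^*$ be the Hochschild cohomology of the category of $\Gamma$-equivariant matrix factorisations of $W$ on $\mathbb C^5$.

**(H) The general formula for $HH^*$** ([BFK, Theorem 1.2], in the form [EL, Theorem 2.14]). Consider triples $(\gamma,b,b_0)$ as follows.

- $\gamma\in(\mathbb C^*)^4$ satisfies $\gamma^{v_i}=1$ for all $i$. Put $\nu_i=0$ if $\gamma_i=1$, and $\nu_i=1$ otherwise.
- $b\in\mathbb Z^4$ has $b_i=-1$ whenever $\gamma_i\ne1$. The monomial $\prod_{\gamma_i=1}x_i^{b_i}$ belongs to a chosen monomial basis of the Jacobian ring of $W|_{\mathrm{Fix}(\gamma)}$, where $\mathrm{Fix}(\gamma)\subset\mathbb C^4$.
- $b_0\ge-1$ is an integer, and $b_0=-1$ unless $\gamma_1\gamma_2\gamma_3\gamma_4=1$.

A triple is *good* if $t_0^{b_0}t^b=\chi^N$ on $\Gamma$ for some integer $N$. Its *degree* is then $e=2N+\sum\nu_i$. A basis of $HH^*$ consists of one class of degree $e+1$ for each good triple, and one class of degree $e$ for each good triple with $b_0\ge0$.

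**(E) The Euler class** ([EL, §4]). There is $E\in HH^1$ such that $[E,\,\cdot\,]$ multiplies these classes by $b_0$. Specifically, $HH^*$ is the Hochschild cohomology of a graded algebra, the classes have internal degree $3b_0$, and $E$ is a multiple of the class of the Euler derivation.

**(M) Mirror symmetry** ([EL, Theorem 2.6]). If $HH^2=0$, then $SH^*(F)\cong HH^*$ as Gerstenhaber algebras.

That theorem has two further hypotheses, and both hold here. The weights of $W$ must not sum to $1$; because of the two squares, their sum is larger. Homological Berglund–Hübsch mirror symmetry must hold for $W$; this is proved in [FU, HS], as explained in [EL, §2.2].

**(C) Contact invariance** ([EL, Corollary 4.5]). For an isolated compound Du Val singularity, the contact link determines, up to isomorphism, the Lie algebra $SH^1(F)$ together with its representations on the spaces $SH^i(F)$, $i<0$.

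**(K) Small resolutions** ([Ka, Theorem 1.1], [Fr, p. 676]). Let $g$ be a reduced plane curve germ of multiplicity $n+1\ge2$. Then $g+z_1^2+z_2^2=0$ has a small resolution if and only if $g$ has $n+1$ branches. The resolution then has $n$ exceptional curves.

## 3. The parallelogram

Write a point $r\in\mathbb Z^2$ as $\theta_1v_1+\theta_2v_2$, so that
$$D\theta_1=(q+\delta)r_1-\delta r_2,\qquad D\theta_2=(p+\varepsilon)r_2-\varepsilon r_1.\tag{2}$$
Note that $v_1+v_2=(p+s,q+s)$. Consider the lattice points of an open parallelogram and of the open rectangle around it:
$$P=\{r\in\mathbb Z^2:0<\theta_1,\theta_2<1\},\qquad R=\{r\in\mathbb Z^2:0<r_1<p+s,\ 0<r_2<q+s\}.$$
Let $P^+$ consist of $P$, together with $v_1$ if $\varepsilon=1$ and $v_2$ if $\delta=1$.

**Lemma 5.** (a) *$P=R\setminus\{v_1,v_2\}$.*

(b) *The monomials $x_1^{r_1-1}x_2^{r_2-1}$, $r\in P^+$, form a basis of the Jacobian ring of $w$.*

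*Proof.* (a) Clearly $P\subset R\setminus\{v_1,v_2\}$. Conversely, let $r\in R\setminus\{v_1,v_2\}$. If $\delta=0$, then $\theta_1>0$ by (2). If $\delta=1$, then $D\theta_1=(q+1)r_1-r_2>0$, because $r_1\ge1$, $r_2\le q+1$ and $r\ne v_2$. Likewise $\theta_2>0$. The reflection $r\mapsto v_1+v_2-r$ preserves $R\setminus\{v_1,v_2\}$ and sends $\theta_i$ to $1-\theta_i$. Hence also $\theta_1,\theta_2<1$.

(b) By symmetry assume $\varepsilon\ge\delta$. By (a), our monomials are the standard ones listed here.

| $(\varepsilon,\delta)$ | generators of the Jacobian ideal | monomials |
|---|---|---|
| $(0,0)$ | $x_1^{p-1},\ \ x_2^{q-1}$ | $x_1^ix_2^k$ with $i<p-1$, $k<q-1$ |
| $(1,0)$ | $x_1^px_2,\ \ x_1^{p+1}+qx_2^{q-1}$ | $x_1^ix_2^k$ with $i<p$, $k<q$; and $x_1^p$ |
| $(1,1)$ | $(p+1)x_1^px_2+x_2^{q+1},\ \ x_1^{p+1}+(q+1)x_1x_2^q$ | $x_1^ix_2^k$ with $i\le p$, $k\le q$ |

The ideal contains $x_1\partial_1w$ and $x_2\partial_2w$. Since $D\neq0$, it contains both monomials of $w$. With the table, this shows that it contains every unlisted monomial divisible by $x_1x_2$. An unlisted pure power either lies in the ideal, or is congruent by a binomial generator to a scalar multiple of a monomial that is listed or divisible by $x_1x_2$. So the listed monomials span. Their number is $(p-1)(q-1)$, $pq+1$ or $(p+1)(q+1)$, which is the Milnor number of $w$ by the Milnor–Orlik formula [MO]. ∎

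For interior $m$, let $\{\cdot\}$ denote the fractional part and define
$$r(m)=\{m\alpha\}v_1+\{m\beta\}v_2=(m,m)-\lfloor m\alpha\rfloor v_1-\lfloor m\beta\rfloor v_2.\tag{3}$$
The two expressions agree by (1). The second is integral, so $r(m)\in P$.

## 4. Proof of Theorem 4

We list the good triples, using the basis of Lemma 5. Put $\mathbf 1=(1,1,1,1)$ and $\omega=(\alpha,\beta,\frac12,\frac12)$, so that $\sum\omega_iv_i=\mathbf 1$. Given a triple, define $m\ge0$ and $\theta\in\mathbb Q^4$ by
$$m=b_0+1,\qquad b+\mathbf 1=\sum\theta_iv_i.$$

The characters of $(\mathbb C^*)^5$ that are trivial on $\Gamma$ are the products $\prod(\chi t^{-v_i})^{k_i}$ with $k_i\in\mathbb Z$. So a triple is good exactly when there are integers $N$ and $k_i$ with
$$b_0=N+\sum k_i,\qquad b=b_0\mathbf 1-\sum k_iv_i.$$
The second equation says that $\theta_i=m\omega_i-k_i$. Since $\sum\omega_i=1+\sigma$, we conclude:
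$$\text{a triple is good}\iff\theta\equiv m\omega\pmod{\mathbb Z^4},\qquad\text{and then }\ N=\sum\theta_i-1-m\sigma.\tag{4}$$

**The squares.** For $i=3,4$, either $\gamma_i=1$ and $\theta_i=\frac12$, or $\gamma_i=-1$ and $\theta_i=0$. Thus the last two congruences in (4) say that $\gamma_3=\gamma_4=(-1)^{m-1}$. In either case $2\theta_i+\nu_i=1$ and $\gamma_3\gamma_4=1$. The remaining conditions are
$$(\theta_1,\theta_2)\equiv(m\alpha,m\beta)\pmod{\mathbb Z^2},\qquad m=0\ \text{ unless }\ \gamma_1\gamma_2=1,\tag{5}$$
and the degree is
$$e=2(\theta_1+\theta_2)+\nu_1+\nu_2-2m\sigma.$$

**If $\gamma_1=\gamma_2=1$,** then $\theta_1v_1+\theta_2v_2$ ranges over $P^+$. A point of $P$ satisfies (5) exactly when $m$ is interior and the point is $r(m)$. In that case $e=-2j_m$. Each of the $s$ points of $P^+\setminus P$ satisfies (5) exactly when $h\mid m$. In that case $e=2-2m\sigma$.

**If $\gamma_1\ne1$ and $\gamma_2\ne1$,** then $\theta_1=\theta_2=0$. Again the congruence holds exactly when $h\mid m$, and $e=2-2m\sigma$. For $m\ge1$ we also need $(\gamma_1,\gamma_2)=(\zeta,\zeta^{-1})$ for some $\zeta\ne1$. The equations $\gamma^{v_1}=\gamma^{v_2}=1$ become $\zeta^p=\zeta^q=1$, which leaves $d-1$ choices.

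**If exactly one of $\gamma_1,\gamma_2$ is $1$,** there is no good triple. By symmetry suppose $\gamma_1=1\neq\gamma_2$. Then $m=0$, so (5) requires $\theta_1\in\mathbb Z$. But $\gamma^{v_1}=1$ forces $\varepsilon=0$, so $w$ restricts to $x_1^p$, and $\theta_1=(b_1+1)/p$ lies strictly between $0$ and $1$.

Thus the triples with $m=0$ have $e=2$ and contribute only to $HH^3$. Each interior $m$ gives one good triple, and each vertex $m$ gives $s+(d-1)$. All of these have $e=-2j_m\le0$, and no other $m$ contributes. In particular $HH^2=0$, so (M) applies. The theorem now follows from (H) and (E). ∎

**Example.** For $g=xy(x^2+y^3)$ we have $(\alpha,\beta)=(\frac3{11},\frac2{11})$. The integers $1,\dots,10$ are interior, with $j_m=0,0,0,1,1,2,2,3,3,3$. The vertex $11$ has $j_{11}=4$ and $c_{11}=2$. So the ranks for $j=0,\dots,4$ are $3,2,2,3,2$, as in [APZ, Appendix B].

## 5. Ranks and small resolutions

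*Proof of Theorem 1.* We must sum $c_m$ over all $m$ with $j_m=j$.

The vertex $m=kh$ has $j_m+1=k(p+q)/d$. So the vertices contribute $d+s-1$ if $(p+q)/d$ divides $j+1$, that is, if $\rho=0$. Otherwise they contribute nothing.

By (1) and (3), the interior $m$ with $j_m=j$ correspond bijectively to the solutions of
$$(m,m)=r+(j-k)v_1+kv_2,\qquad r\in P,\quad k,m\in\mathbb Z.$$
Here $m>0$ is automatic, since $m\sigma=j+\theta_1+\theta_2$. Subtracting the two coordinates eliminates $m$ and gives
$$p+r_2-r_1=(j+1)p-k(p+q).$$
The left side equals $(1-\theta_1)p+\theta_2q$, which lies strictly between $0$ and $p+q$. So there are no solutions if $\rho=0$. If $\rho\ne0$, the solutions correspond to the points of $P$ on the diagonal $r_2-r_1=\rho-p$.

This diagonal misses $v_1$ and $v_2$, so by Lemma 5(a) we may count its points in the rectangle $R$. They are given by
$$\max(0,p-\rho)<r_1<\min(p,p+q-\rho)+s.$$
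Their number is
$$\min(p,p+q-\rho)+\min(0,\rho-p)+s-1=\min(p,\,p+q-\rho,\,\rho,\,q)+s-1.\qquad∎$$

*Proof of Theorem 2.* As $j$ runs over the positive integers, $\rho$ runs over all multiples of $d$ in $[0,p+q)$. By Theorem 1, the set of ranks in negative degrees, and likewise in degrees $\le1$, is
$$\{\,id+s-1:\ 1\le i\le\min(p,q)/d\,\}.\tag{6}$$
This set has one element exactly when $d=\min(p,q)$, and that element is then $n$. The same equation says that the number of branches, $d+s$, equals the multiplicity $n+1$. Now apply (K). ∎

## 6. Proof of Theorem 3

### The link determines the weights: (1)⇒(2)

We recover $\{\alpha,\beta\}$ from the data in (C).

*Step 1: normalising the eigenvalues.* By Theorem 4, the kernel of $[E,\,\cdot\,]$ on $SH^1$ is one-dimensional, since it comes from $m=1$. It is therefore spanned by $E$. The other eigenvalues are positive. So every $\xi\in SH^1$ has the form $cE+\xi_+$, where $\xi_+$ is a sum of eigenvectors with positive eigenvalues.

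By the Jacobi identity, $[\xi_+,\,\cdot\,]$ strictly raises $E$-eigenvalues. Hence $[\xi,\,\cdot\,]$ is triangular on $SH^{-2j}$. Its eigenvalues are the numbers $\lambda=c(m-1)$ with $j_m=j$ and $c_m>0$.

Call $\xi$ *normalised* if the numbers $\lambda-j$ are bounded, as $j$ ranges over the positive integers and $\lambda$ over the eigenvalues of $[\xi,\,\cdot\,]$ on $SH^{-2j}$. Since $j_m-m\sigma$ is bounded and there are infinitely many interior $m$, this happens exactly when $c=\sigma$. For normalised $\xi$, call the numbers
$$\lambda-j=(m-1)\sigma-j_m$$
the *defects at level $j$*. They do not depend on the choice of normalised $\xi$. By (C), the defects at each level $j\ge1$ are contact invariants.

*Step 2: computing the defects.* A vertex has defect $1-\sigma$. An interior $m$ has defect
$$\{m\alpha\}+\{m\beta\}-\sigma=\Lambda\big(r(m)-(1,1)\big),\qquad\text{where }\Lambda(r)=\theta_1+\theta_2.$$
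By (2),
$$D\Lambda(r)=(q+\delta-\varepsilon)r_1+(p+\varepsilon-\delta)r_2,$$
and both coefficients are positive. Since $r(m)\in R$, we have $(1,1)\le r(m)\le v_1+v_2-(1,1)$ in each coordinate. So all defects lie in $[0,\,2-2\sigma]$.

The upper bound is attained whenever $m\equiv-1\pmod h$. An interior $m$ has defect $0$ exactly when $r(m)=(1,1)=r(1)$, that is, when $m=1+kh$ for some $k\ge0$. Its level is then $k(p+q)/d$.

*Step 3: reading off the weights.* The largest defect is $2-2\sigma$, so the link determines $\sigma$. If $\sigma=1$, then $\alpha=\beta=\frac12$. Otherwise vertices have nonzero defect, and the link determines two more numbers:

- $(p+q)/d$ is the least level $j\ge1$ at which the defect $0$ occurs;
- $\min(p,q)/d$ is the number of different ranks in negative degrees, by (6).

Hence it determines
$$\min(\alpha,\beta)=\sigma\cdot\frac{\min(p,q)}{p+q}\qquad\text{and}\qquad\max(\alpha,\beta)=\sigma-\min(\alpha,\beta).$$

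### (2)⇒(3)⇒(1)

Suppose the weights agree. After interchanging $x$ and $y$ if necessary, both polynomials $g$ lie in the vector space $V$ of polynomials of weighted degree $1$ for $(\alpha,\beta)$. The members of $V$ that have a critical point away from the origin form a Zariski closed set, because the weighted projective line is complete. Its complement is open and connected, so it contains a smooth path $g_t$ between our two polynomials. Put $G_t=g_t+z_1^2+z_2^2$.

The weighted Euler vector field is tangent to $G_t^{-1}(0)$ and transverse to every sphere centred at $0$. So every such sphere is transverse to every $G_t^{-1}(0)$. Fix a ball $B$. By compactness, $\partial B$ is also transverse to the smooth hypersurfaces $G_t^{-1}(\eta)$ for all $t$ and all sufficiently small $\eta>0$. Ehresmann's theorem gives the isotopies required in (3).

Condition (3) implies (1) by Gray's stability theorem, since the contact link does not depend on the holomorphic coordinates [CNP].

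### The last two assertions

The Milnor number is $(1/\alpha-1)(1/\beta-1)$ by [MO], so it depends only on the weights.

Now order the variables so that the two singularities have the same $(\alpha,\beta)$. They then have the same coprime integers $p'=p/d$ and $q'=q/d$, and the same
$$h=dp'q'+\varepsilon q'+\delta p'.$$
If $p',q'\ge2$, then $h\bmod p'$ determines $\varepsilon$, and $h\bmod q'$ determines $\delta$. Then $h$ determines $d$, and the polynomials coincide. So for distinct polynomials $\min(p',q')=1$. Both singularities then have small resolutions by (K). The numbers of exceptional curves agree by (C) and Theorem 2. ∎

In particular, the links for $g=x^p+y^q$ with $2\le p\le q$ are pairwise non-contactomorphic, since their weights are $1/p$ and $1/q$.

## 7. Two complements

**All quasihomogeneous $cA_n$ singularities.** Let $g(x,y)$ be any reduced quasihomogeneous polynomial that is singular at $0$. Up to a scalar,
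$$g=x^\varepsilon y^\delta\prod_{i=1}^d(x^{p'}-a_iy^{q'}),$$
with $\varepsilon,\delta\in\{0,1\}$, with $p',q'$ coprime, and with the $a_i$ distinct and nonzero. If $g$ is a node, choose coordinates in which it is $x^2+y^2$. Otherwise $p=dp'$ and $q=dq'$ satisfy our standing assumptions, and $g$ has the same weights, multiplicity and number of branches as $x^\varepsilon y^\delta(x^p+y^q)$.

The path constructed in §6 deforms one Milnor fibre to the other through Stein domains. It therefore preserves $SH^*$ and the contact link. So Theorems 1, 2 and 4, and the equivalences in Theorem 3, hold for all such $g$.

**The refinement of Lekili and Ueda.** Let $F'$ be the Milnor fibre of $x^{p/d}+y^{q/d}+z_1^2+z_2^2$, with $SH^*(F')=0$ if this germ is smooth. Dividing $p$ and $q$ by $d$ divides $\rho$ by $d$, so Theorem 1 gives
$$\dim SH^i(F)=d\cdot\dim SH^i(F')+(d+s-1)\qquad(i\le1).$$
A small $\mathbb Q$-factorialisation of $G=0$ has $d+s-1$ exceptional curves, and its singular points are the double suspensions of the singular branches of $g$ [IW, §5]. So this is the identity conjectured in [LU2, §5] and verified for these singularities in [APZ].
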